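# Retardation Can Halve the Dicke Cascade of Giant Atoms, and No More

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quickly $N$ fully inverted giant atoms can release all of their excitations into a one-dimensional waveguide when the photon travel times are retained. Let $\Gamma$ be the decay rate of one atom whose coupling points add in phase without delay. Every Markovian array needs at least the Dicke time, $2\ln N/(N\Gamma)$ to leading order. We prove that with retardation the optimal time is $[1+o(1)]\ln N/(N\Gamma)$. The lower bound holds for arbitrary positions, phases and time-dependent level splittings. It is approached by passive, identical giant atoms with finitely many coupling points. Two coupling points per atom already reduce the prefactor from $2$ to at most $1.66$. The proofs treat the full $N$-excitation dynamics, without mean-field or Markov approximation. Super-superradiance therefore survives in the complete many-body cascade, where its largest possible gain is a factor of two.

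---

An inverted ensemble radiates through a cascade of collective states [1,2]. The cascade has two slow parts of equal length. Vacuum fluctuations take a time $\ln N/(N\Gamma)$ to grow into a burst, and the last excitations take the same time to leave after it. When the light needs a time of order $1/(N\Gamma)$ to cross the sample, the Markov approximation behind this picture fails.

For one shared excitation, retardation can make the decay faster than Dicke's. This super-superradiance was found for two distant emitters [3] and for chains [4], at about $2.3$ times the Markovian rate. Giant atoms, which touch the waveguide at several points [5,6], are a natural setting for it. For two of them, Qiu, Wu and Lü obtained rates up to $17.26\gamma$, against the Markovian maximum $8\gamma$ [7]. Later studies addressed the Zeno regime [8], exceptional points [9] and large single-excitation arrays [10].

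Less is known at higher excitation. Two excited emitters have been treated exactly [11,12], and larger systems numerically or approximately [13–15]. From full inversion, retardation was found to postpone and weaken the burst [14,15], although a half-excited Dicke state can transiently beat its Markovian rate [15]. An exact treatment of a lossy cavity likewise shows weakened scaling of the peak [16]. The general many-body bounds of Refs. [17,18] and the large-$N$ solution of Ref. [19] assume Markovian dynamics. To our knowledge, it has remained open whether retardation can shorten the whole cascade at large $N$, and by how much.

Here we answer both questions. We show that no geometry accelerates the build-up of the burst at leading order. We then bound the duration of the many-body cascade by two exponents of a scalar delay equation. Finally, we construct coupling profiles that make the tail of the cascade negligible at almost no cost to its build-up.

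*Model and completion time.*—We use the rotating-wave, linear-dispersion model of Ref. [7] with $N$ atoms and arbitrary coupling points (legs). In the rotating frame, with $\hbar=v_g=1$,

$$
H=-i\sum_{\alpha=\pm}\alpha\!\int\! b_\alpha^\dagger\partial_xb_\alpha\,dx+\sum_{j=1}^N\left[\Delta_j(t)\sigma_j^\dagger\sigma_j+\sigma_j^\dagger B_j+B_j^\dagger\sigma_j\right],\tag{1}
$$

where $B_j=\sum_\alpha\int g_{j\alpha}^*(x)b_\alpha(x)\,dx$. The field $b_\pm$ describes right- and left-moving photons, and $\Delta_j(t)$ are arbitrary detunings. The functions $g_{j\alpha}$ contain the positions, strengths and phases of the legs. We take them square integrable with compact support, so each leg has a finite but arbitrarily small width. The coupling is nonchiral and has a fixed budget,

$$
|g_{j+}|=|g_{j-}|,\qquad 2\left(\int|g_{j\alpha}|\,dx\right)^2\le\Gamma .\tag{2}
$$

In particular, $\Gamma$ bounds the golden-rule rate of each atom at every frequency. Two legs of rate $\gamma$ give $\Gamma=4\gamma$, so $N\Gamma=8\gamma$ in Ref. [7].

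The initial state is $\psi=|e\cdots e\rangle\otimes|\mathrm{vac}\rangle$. Let $n$ count the excited atoms. Let $Q$ be $n$ plus the number of photons in the interval spanned by the legs. For a fixed failure probability $0<p<1$, we define the completion time

$$
T_N(p)=\inf\{t:\ \mathbb P[Q(t)=0]\ge1-p\}.\tag{3}
$$

At this time all $N$ photons have left for good, with probability at least $1-p$. If the delays are neglected, every geometry obeys

$$
N\Gamma\,T_N(p)\ge2\ln N-O(1),\tag{4}
$$

and the Dicke model attains this bound (Supplemental Material S1).

*A speed limit for all geometries.*—Our first result needs no symmetry. It covers separate, braided and nested atoms, as well as the frequency control used in Ref. [7] to release trapped photons.

**Theorem 1.** *For all couplings obeying Eq. (2) and all detunings,*

$$
\left|\frac{d\langle n\rangle}{dt}\right|\le N\Gamma e^{N\Gamma t},\qquad N-\langle n(t)\rangle\le e^{N\Gamma t}-1 .\tag{5}
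$$

*Consequently,*

$$
T_N(p)\ge\frac{\ln[1+(1-p)N]}{N\Gamma},\qquad \int_0^\infty\!\langle n\rangle\,dt\ge\frac{\ln(N+1)-1}{\Gamma}.\tag{6}
$$

The proof (S2) rests on two facts. The states $\sigma_j\psi$ are orthogonal, which keeps the initial seed small. Delays redistribute the memory kernel in time but cannot increase its total weight.

The Dicke model has $\int\langle n\rangle dt=\Gamma^{-1}\sum_{k\le N}k^{-1}$. Retardation therefore cannot reduce the mean atomic lifetime at leading order. It can only act on the tail, when few atoms are still excited.

*Ignition, burst and tail.*—We now take resonant atoms with a common real profile $g$. Corresponding legs of different atoms then share a position up to a negligible delay, as in the Dicke model. Signs are set by half-wavelength displacements. We measure time and length in units of $2/(N\Gamma)$, so that $g_{j\alpha}=g/\sqrt N$, with $g$ supported in $[0,L]$ and $\int|g|=1$. Define

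$$
\hat K(s)=\iint g(x)g(y)e^{-s|x-y|}dx\,dy,\qquad D=\int x|g|\,dx,\qquad \nu=1-\int g\,dx .\tag{7}
$$

Legs that are all in phase have $\nu=0$. Two exponents characterize the profile:

$$
\lambda=\hat K(\lambda)>0,\qquad \kappa=-\sup\{\operatorname{Re}s:\ s+\hat K(s)=0\}.\tag{8}
$$

The inverted ensemble amplifies intensity at the rate $\lambda N\Gamma$. A single symmetric excitation decays asymptotically at the rate $\kappa N\Gamma$, which is the type of rate studied in Refs. [3,4,7]. Both exponents equal $1$ in the Dicke limit.

**Theorem 2.** *Let $D<1/2$, $\nu\le1/4$ and $\kappa>0$. Then $\lambda$ exists and is unique, and*

$$
\limsup_{N\to\infty}\frac{N\Gamma\,T_N(p)}{\ln N}\le\frac1\lambda+\frac1\kappa+\frac{C_0\nu}{p},\tag{9}
$$

*where $C_0$ is an absolute constant.*

The proof (S3) has three stages. During ignition the atoms act as a linear amplifier, an idea that goes back to the early theory of superfluorescence [20]. We control its error until a macroscopic, or nearly macroscopic, number of photons has escaped. During the burst, an exact inequality for the photon-counting record forces almost all the remaining energy out. In the tail, the number of excitations left is below a small fraction of $N$ as an operator bound, so saturation is a small perturbation of the single-excitation dynamics.

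For two equal, in-phase legs separated by $\tau$, the narrow-leg limit is $\hat K=(1+e^{-s\tau})/2$. We choose the critical separation of Ref. [3], $\tau=2W(1/e)$, where $W$ is the Lambert function. In physical units this is $1.114\,v_g/(N\Gamma)$. Then $\kappa\simeq2.296$ and $\lambda\simeq0.817$ (S4). For sufficiently narrow legs and large $N$,

$$
T_N(p)\le1.66\,\frac{\ln N}{N\Gamma}.\tag{10}
$$

The burst comes later than in the Dicke model, but the cascade ends at least $17\%$ earlier.

*Halving the cascade.*—Equation (9) calls for a large $\kappa$ with $\lambda$ close to $1$. These demands are compatible. One strong leg produces an almost Markovian burst, while many weak, distant legs return echoes that cancel its exponential tail.

**Lemma 1.** *For every $\delta>0$ there is a real profile with finitely many legs such that $D\le\delta$, $\nu\le\delta$ and $\kappa\ge1/\delta$.*

The construction is given in S4. It shows in passing that, at fixed $\Gamma$, the asymptotic decay rate of the symmetric state of two giant atoms can exceed its Markovian value by any factor. For the full cascade the gain is bounded, and we can now identify it.

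**Theorem 3.** *Let $T_N^*(p)$ be the infimum of $T_N(p)$ over all couplings obeying Eq. (2) and all detunings. For every $0<p<1$,*

$$
\lim_{N\to\infty}\frac{N\Gamma\,T_N^*(p)}{\ln N}=1 .\tag{11}
$$

*The limit is approached arbitrarily closely by $N$-independent profiles with finitely many legs and no detuning.*

*Proof.* Theorem 1 gives the lower bound. For the upper bound, insert the profiles of Lemma 1 into Theorem 2. Since $\lambda\ge(1-\nu)^2/(1+2D)$ by Eq. (S5), the right side of Eq. (9) is at most $1+O(\delta/p)$. Now let $\delta\to0$. ∎

*Summary and outlook.*—We have extended super-superradiance from one shared excitation to the complete decay of $N$ inverted giant atoms. The optimal completion time is $\ln N/(N\Gamma)$ to leading order, half of the best Markovian value.

These results concern a lossless waveguide and a fixed success probability. Theorem 1 holds at every $N$, whereas Theorems 2 and 3 are asymptotic. For a given profile, Eq. (9) is an upper bound, and we have not shown that it is an equality. We have also not optimized the size of the profiles in Lemma 1, which may be very large. The two-leg geometry is the natural one to test. The effects of loss and dephasing, and the subleading term of $T_N^*$, remain open.

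---

# Supplemental Material

## S1. DELAY EQUATIONS AND THE MARKOVIAN BENCHMARK

### A. Heisenberg equations

We use the Heisenberg picture and the time unit $2/(N\Gamma)$, in which Eq. (2) reads $\|g_{j\alpha}\|_1^2\le1/N$. The coupling is a bounded operator in each excitation sector, so the dynamics is well defined. A hat denotes the Laplace transform, and $*$ denotes convolution over $[0,t]$.

Integrating the field equation along characteristics gives

$$
b_\alpha(x,t)=b_\alpha(x-\alpha t,0)-i\sum_k\int_0^tg_{k\alpha}(x-\alpha\tau)\,\sigma_k(t-\tau)\,d\tau .\tag{S1}
$$

With the unitary operators $Z_j=2\sigma_j^\dagger\sigma_j-1$, we obtain

$$
\dot\sigma_j=-i\Delta_j\sigma_j+Z_j\,iB_j,\qquad iB_j=iB_j^{\rm free}+\sum_kK_{jk}*\sigma_k .\tag{S2}
$$

Here $B_j^{\rm free}$ comes from the first term of Eq. (S1) and annihilates $\psi$. The kernel is $K_{jk}(\tau)=\sum_\alpha\int g_{j\alpha}^*(x)g_{k\alpha}(x-\alpha\tau)\,dx$.

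For $\tau>0$, the two directions cover the pairs of points $x>y$ and $x<y$ once each. Hence

$$
\int_0^\infty|K_{jk}|\,d\tau\le\|g_{j+}\|_1\|g_{k+}\|_1\le\frac1N .\tag{S3}
$$

### B. Proof of Eq. (4)

We use physical units in this subsection. Without delays, Eq. (1) gives a master equation with a number-conserving Hamiltonian and total jump-rate operator $\sum_{jk}\Gamma_{jk}\sigma_j^\dagger\sigma_k$, where $|\Gamma_{jk}|\le\Gamma$.

In the sector with $n$ excitations, each row of this operator has at most $n$ diagonal and $n(N-n)$ off-diagonal contributions. Its norm is therefore at most $\Gamma n(N-n+1)$.

It follows that the time of the last jump stochastically dominates a sum of independent exponential times with these rates. The Dicke model gives equality. The sum has mean $2[(N+1)\Gamma]^{-1}\sum_{k\le N}k^{-1}$ and variance $O((N\Gamma)^{-2})$. Chebyshev's inequality gives Eq. (4).

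## S2. SPEED LIMIT FOR ARBITRARY GEOMETRIES

Let $\phi_j(t)=\int_0^t\Delta_j$, and define the vectors

$$
v_j=e^{i\phi_j}\sigma_j(t)\psi,\qquad E_j=ie^{i\phi_j}B_j(t)\psi .
$$

Equation (S2) gives $\dot v_j=Z_jE_j$ and

$$
E_j(t)=\sum_k\int_0^te^{i\phi_j(t)-i\phi_k(t-\tau)}K_{jk}(\tau)\,v_k(t-\tau)\,d\tau .
$$

Write $v_j=e_j+r_j$, where the vectors $e_j=v_j(0)$ are orthonormal. Then $\|\dot r_j\|=\|E_j\|$.

By Eq. (S3), the $e_k$ enter $E_j$ with coefficients of modulus at most $1/N$. Orthonormality gives

$$
\max_j\|E_j(t)\|\le N^{-1/2}+\int_0^t\max_k\|E_k(s)\|\,ds .
$$

Gronwall's inequality then yields

$$
\|E_j\|\le e^t/\sqrt N,\qquad \|r_j\|\le(e^t-1)/\sqrt N .\tag{S4}
$$

Since $Z_j\sigma_j=-\sigma_j$, we have $d\langle n\rangle/dt=-2\operatorname{Re}\sum_j\langle e_j+r_j,E_j\rangle$. Equation (S4) bounds the terms containing $r_j$ in this sum:

$$
\sum_j|\langle r_j,E_j\rangle|\le e^t(e^t-1).
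$$

For the other terms, Eq. (S3) gives

$$
|\langle e_j,E_j\rangle|\le\frac1N+\frac1N\sum_k\int_0^t|\langle e_j,\dot r_k(s)\rangle|\,ds .
$$

The Bessel and Cauchy–Schwarz inequalities give $\sum_j|\langle e_j,\dot r_k(s)\rangle|\le\sqrt N\|\dot r_k(s)\|\le e^s$. Hence $\sum_j|\langle e_j,E_j\rangle|\le e^t$.

Adding the two estimates gives $|d\langle n\rangle/dt|\le2e^{2t}$. In physical units this is Eq. (5).

The first bound in Eq. (6) follows from $\mathbb P[Q=0]\le\mathbb P[n=0]\le(N-\langle n\rangle)/N$. The second follows by integrating $\langle n\rangle\ge N+1-e^{N\Gamma t}$ up to $N\Gamma t=\ln(N+1)$. This proves Theorem 1. ∎

## S3. CASCADE OF IDENTICAL GIANT ATOMS

We assume the hypotheses of Theorem 2. Constants $C$ may depend on the profile but not on $N$ or time.

### A. Linear problems and photon counting

The atoms remain in the symmetric Dicke ladder. Put

$$
a=N^{-1/2}\sum_j\sigma_j,\qquad h=N-n,\qquad B=\sum_\alpha\int g\,b_\alpha\,dx .
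$$

On this ladder,

$$
a^\dagger a=\frac{n(h+1)}N,\qquad \dot a=Z\,iB,\qquad Z=1-\frac{2h}N .
$$

The vector $v(t)=a(t)\psi$ obeys the exact equation $\dot v=Z(K*v)$. The kernel $K(\tau)=2\int g(x)g(x+\tau)\,dx$ has the transform (7) and satisfies $\|K\|_1\le1$.

Replacing $Z$ by $\pm1$ gives two scalar problems,

$$
\dot u=K*u,\qquad \dot c=-K*c,\qquad u(0)=c(0)=1 .
$$

A bar marks quantities computed with $|g|$ in place of $g$.

In $\operatorname{Re}s\ge0$, the function $\hat K$ has Lipschitz constant at most $2D<1$. So $s-\hat K(s)$ has at most one zero there, and any such zero is simple. Since $\hat K(0)=(1-\nu)^2>0$ and $\hat K(1)\le1$, the zero exists and lies in $(0,1]$. Moreover,

$$
\lambda\ge\frac{(1-\nu)^2}{1+2D}>\frac14,\qquad 0\le\bar\lambda-\lambda\le\int(\bar K-K)\,d\tau\le2\nu .\tag{S5}
$$

The first bound follows from $\lambda\ge\hat K(0)-2D\lambda$. The second uses $\bar K\ge|K|$ and the fact that the transform of $\bar K$ decreases on the real axis.

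The function $\hat K$ is entire and bounded in every right half-plane. Shifting the Laplace inversion contour therefore gives

$$
u\sim Ae^{\lambda t},\qquad \bar u\sim\bar Ae^{\bar\lambda t},\qquad |c(t)|\le Ce^{-\kappa't}\quad(\kappa'<\kappa),\tag{S6}
$$

with $A,\bar A>0$.

Let $m(t)$ count the photons that have left $[0,L]$. The incoming parts of the waveguide stay empty, so $Q=N-m$. With the output fields $o_-(t)=ib_-(0,t)$ and $o_+(t)=ib_+(L,t)$,

$$
m(t)=\sum_\alpha\int_0^to_\alpha^\dagger o_\alpha\,ds .
$$

Escaped photons propagate freely. For $s\le t$, the $o_\alpha(s)$ are thus ordinary field operators at time $t$, located outside $[0,L]$. The operators $m(s)$, $s\le t$, commute with each other and with the atomic operators at time $t$. They define a classical nondecreasing counting process. We write $\langle Y;\mathcal E\rangle$ for the expectation of $Y$ restricted to an event $\mathcal E$ of this process.

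### B. Ignition

Let a label $\xi$ denote either the atoms, $\xi=\circ$, or a field point, $\xi=(\alpha,x)$. Put $X(\circ,t)=a(t)$ and $X(\alpha,x,t)=ib_\alpha(x,t)$. Define

$$
(\mathcal Lf)(\circ)=\sum_\alpha\int g(x)f(\alpha,x)\,dx,\qquad(\mathcal Lf)(\alpha,x)=g(x)f(\circ).
$$

Let $\mathcal D$ be $\partial_t$ plus a term $\alpha\partial_x$ for each field label. Let $f$ solve $\mathcal Df=\mathcal Lf$, with initial value $1$ at $\circ$ and $0$ on the field. Then $f(\circ)=u$.

For the barred solution, $\bar f\ge0$ and $\dot{\bar u}\le\bar u$. Differentiating in time also verifies that $\sum_\alpha\int\bar f(\alpha,x)^2dx=\bar u^2-1$.

**Lemma S1.** *For each $k$, the vector $\Psi=X(\xi_1,t)\cdots X(\xi_k,t)\psi$ satisfies*

$$
\Big\|\Psi-\prod_if(\xi_i,t)\,a(0)^k\psi\Big\|\le\frac{C_k\bar u(t)^2}N\prod_i\bar f(\xi_i,t).\tag{S7}
$$

*Proof.* Let $\mathcal L_i$ act on the $i$th label, and let $r_i$ be the number of atomic labels preceding it. Moving $Z$ to the left with $aZ(h)=Z(h-1)a$ gives

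$$
\mathcal D\Psi=\sum_i\mathcal L_i\Psi-\frac2N\sum_{i:\,\xi_i=\circ}(h-r_i)\mathcal L_i\Psi .\tag{S8}
$$

The vector $\mathcal L_i\Psi$ lies in the range of $a^{r_i}$, where $0\le h-r_i\le N$. Each factor $1-2(h-r_i)/N$ therefore has norm at most one, and

$$
\mathcal D\|\Psi\|\le\sum_i\bar{\mathcal L}_i\|\Psi\| .
$$

Initially $\Psi$ vanishes unless all labels are atomic, and $\|a(0)^k\psi\|^2\le k!$. We integrate along characteristics and iterate. Since $\bar{\mathcal L}$ preserves positivity, this gives, for every $k$,

$$
\|\Psi\|\le\sqrt{k!}\,\prod_i\bar f(\xi_i,t).\tag{S9}
$$

Now take an atomic label $i$ and put $\Phi=\mathcal L_i\Psi$. This vector has $N-k$ excitations. On it, $h=k+n_{\rm ph}$, where $n_{\rm ph}$ is the total photon number. With sums over directions understood,

$$
\|n_{\rm ph}\Phi\|^2=\iint\|b(x)b(y)\Phi\|^2dx\,dy+\int\|b(x)\Phi\|^2dx .
$$

Apply Eq. (S9) at orders $k$, $k+1$ and $k+2$, and use $(\bar{\mathcal L}\bar f)(\circ)=\dot{\bar u}\le\bar u$. The result is $\|(h-r_i)\Phi\|\le C_k\bar u^2\prod_l\bar f(\xi_l,t)$.

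The difference $R$ on the left of Eq. (S7) vanishes initially and obeys

$$
\mathcal D\|R\|\le\sum_i\bar{\mathcal L}_i\|R\|+\frac{C_k\bar u^2}N\prod_i\bar f(\xi_i,t).
$$

The same comparison gives $\|R\|\le C_kN^{-1}\big(\int_0^t\bar u^2\big)\prod_i\bar f$. Equation (S6) gives $\int_0^t\bar u^2\le C\bar u(t)^2$, which completes the proof. ∎

Let $\mu(t)$ be the integral of $|f|^2$ over the outgoing field. It is the number of photons that escape in the linear model. The left output amplitude is $g*u\sim A\hat g(\lambda)e^{\lambda t}$, and $\hat g(\lambda)\ge1-\nu-\lambda D>0$. Hence $\mu(t)\ge e^{2\lambda t}/C$ for large $t$.

**Lemma S2.** *For small $\varepsilon>0$, put $t_1=\ln(\varepsilon N)/(3\bar\lambda-\lambda)$ and $M=\varepsilon^2e^{2\lambda t_1}$. Then*

$$
\limsup_{N\to\infty}\mathbb P[m(t_1)<M]\le C\varepsilon,
$$

*with $C$ independent of $\varepsilon$.*

*Proof.* Let $\Pi$ project onto $m(t_1)<M$, and let $e=a(0)\psi$. For $s\le t_1$, the operator $o_\alpha(s)$ lowers $m(t_1)$ by one. Thus, for $t\le t_1$,

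$$
\sum_\alpha\int_0^t\|\Pi o_\alpha(s)\psi\|^2ds=\langle m(t);\,m(t_1)<M+1\rangle .
$$

Lemma S1 with $k=1$ and the triangle inequality give

$$
\Big|\langle m(t);\,m(t_1)<M+1\rangle^{1/2}-\mu(t)^{1/2}\|\Pi e\|\Big|\le\frac{C\bar u(t)^3}N .\tag{S10}
$$

At $t=t_1$, the first term is at most $\sqrt{M+1}$, and the right side is at most $C\varepsilon e^{\lambda t_1}$. Therefore $\|\Pi e\|\le C\varepsilon+o(1)$.

Next choose $t_0$, independent of $N$, with $\mu(t_0)=1/\varepsilon$. Equation (S10) at $t=t_0$ gives

$$
\mathbb P[m(t_0)\ge1,\ m(t_1)<M]\le C\varepsilon+o(1).
$$

It remains to bound $\mathbb P[m(t_0)=0]$. By Lemma S1 and $\|a(0)^k\psi\|^2\to k!$, the $k$th factorial moment of $m(t_0)$ tends to $k!\,\mu(t_0)^k$. These moments determine the geometric distribution. Hence $\mathbb P[m(t_0)=0]\to1/[1+\mu(t_0)]<\varepsilon$. ∎

### C. Burst

**Lemma S3.** *For $M\ge1$, let $\ell_M=1+\ln(1+N/M)$. For all $t'\ge0$ and $s,\theta>0$,*

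$$
\mathbb P[m(t')\ge M,\ Q(t'+s)>\theta N]\le\frac{128\,\ell_M+512L}{\theta s}.\tag{S11}
$$

*Proof.* Introduce the decreasing operator weight $w(t)=[m(t)+M]^{-1/2}$. Put $y(t)=\|w(t)v(t)\|$, with $v=y=0$ at negative times.

Assign the weight $1/(M+i)$ to the photon that escapes after $i$ others. At most $N$ photons escape, so

$$
\sum_\alpha\int_0^\infty\|w(t)o_\alpha(t)\psi\|^2dt\le\sum_{i=0}^{N-1}\frac1{M+i}\le\ell_M .\tag{S12}
$$

By Eq. (S1), the left output is

$$
o_-(t)\psi=(g*v)(t)=(1-\nu)v(t)-\int g(\tau)[v(t)-v(t-\tau)]\,d\tau .
$$

The difference in brackets equals $\int_{t-\tau}^tZ(s)(K*v)(s)\,ds$, plus $v(0)$ if $\tau>t$.

For $r\le s\le t$, we have $w(t)\le w(s)\le w(r)$. These operators commute, and $w(s)$ commutes with $Z(s)$. Therefore

$$
\|w(t)Z(s)v(r)\|\le\|w(s)Z(s)v(r)\|\le\|w(s)v(r)\|\le y(r).
$$

With $G(t)=\int_t^\infty|g|$ and $w\le1$, we obtain

$$
(1-\nu)\,y\le\|w\,o_-\psi\|+G*|K|*y+G .
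$$

Here $\|G\|_1=D$ and $\|G\|_2\le1$. Take $L^2$ norms on a finite time interval, and use Young's inequality and Eq. (S12). This gives $(1-\nu-D)\|y\|_2\le\sqrt{\ell_M}+1$. Since $1-\nu-D\ge1/4$,

$$
\int_0^\infty y^2\,dt\le64\,\ell_M .\tag{S13}
$$

Now $y^2=\langle n(h+1)/[N(m+M)]\rangle$. Every escaped photon leaves one atom de-excited, so $h\ge m$. On the event $m\ge M$, we thus have $(h+1)/(m+M)\ge1/2$. Hence

$$
\int_0^\infty\langle n(t);\,m(t)\ge M\rangle\,dt\le128N\ell_M .
$$

At each point of $[0,L]$, the vector $b_\alpha(x,t)\psi$ is a convolution of $v$ with a kernel of $L^1$ norm at most one. The internal photon number $Q-n$ therefore satisfies

$$
\int_0^\infty\langle Q-n\rangle\,dt\le2L\int_0^\infty\|v\|^2dt\le512LN .
$$

The last step uses Eq. (S13) with $M=N$, for which $w^2\ge1/(2N)$ and $\ell_N<2$.

Adding the two bounds gives $\int_0^\infty\langle Q;\,m\ge M\rangle\,dt\le N(128\ell_M+512L)$. On the event in Eq. (S11), both $m\ge M$ and $Q>\theta N$ hold throughout $[t',t'+s]$. The lemma follows. ∎

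### D. Tail

**Lemma S4.** *For $0<\kappa'<\kappa$, there are $\theta>0$ and $C$ such that, for all $t'\ge0$ and $s\ge1$,*

$$
\mathbb P[Q(t')\le\theta N,\ Q(t'+s)\ge1]\le CNe^{-2\kappa's}.\tag{S14}
$$

*Proof.* Let $\varphi$ be the projection of $\psi$ onto $Q(t')\le\theta N$, and restart the clock at $t'$. In this proof, $v=a(t)\varphi$ and $E=iB(t)\varphi$.

Equation (S2) gives $E=K*v+E_0$, where $E_0=iB^{\rm free}\varphi$. Only the photons initially inside $[0,L]$ contribute to $E_0$. Hence $E_0$ vanishes for $t>L$ and has $L^2$ norm at most $\sqrt{2N}$.

The number $Q$ cannot increase with time, and $B$ lowers it. Thus $\|nE\|\le\theta N\|E\|$ at all times. Since $Z=-1+2n/N$, variation of constants gives

$$
v=c\,v(0)+c*\left(-E_0+\frac{2n}NE\right),\qquad\|v(0)\|\le\sqrt N .
$$

Let $\|\cdot\|_*$ be the $L^2$ norm with weight $e^{2\kappa't}$ on a finite time interval. We use Eq. (S6) with an exponent between $\kappa'$ and $\kappa$, together with the compact support of $K$. Young's inequality then gives

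$$
\|v\|_*\le C\sqrt N+C\theta\|v\|_* ,
$$

with $C$ independent of the interval. Choose $\theta\le1/2$ with $C\theta\le1/2$. Then $\|v\|_*^2\le CN$ on $[0,\infty)$.

Because $h\ge N/2$, we have $\langle n\rangle_\varphi\le2\|v\|^2$. For $t>L$, the internal field acting on $\varphi$ is again a convolution of $v$ with a kernel supported in $[0,L]$. For $t\le L$ we use $Q\le N$. Together these give

$$
\int_0^\infty e^{2\kappa't}\langle Q\rangle_\varphi\,dt\le CN .
$$

As $\langle Q\rangle_\varphi$ is nonincreasing, $\langle Q(s)\rangle_\varphi\le CNe^{-2\kappa's}$. Markov's inequality gives Eq. (S14). ∎

### E. Proof of Theorem 2

Fix $\kappa'<\kappa$ and take $\theta$ from Lemma S4. We allow a failure probability $p/4$ in each of four steps.

1. Choose $\varepsilon$ in Lemma S2 with $C\varepsilon<p/4$. For large $N$, at least $M$ photons have escaped by the time $t_1\le\ln N/(2\lambda)$. By Eq. (S5),
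$$
\ln\frac NM=\frac{3(\bar\lambda-\lambda)}{3\bar\lambda-\lambda}\ln N+O(1)\le12\nu\ln N+O(1).
$$
2. Apply Lemma S3 with this $M$ and threshold $N/2$. After a further time $8(128\ell_M+512L)/p\le12288(\nu/p)\ln N+O(1)$, we have $Q\le N/2$.
3. Apply Lemma S3 with $M=N/2$ and threshold $\theta N$. After a further time $O(1)$, we have $Q\le\theta N$.
4. Apply Lemma S4. After a further time $\ln N/(2\kappa')+O(1)$, we have $Q=0$.

Add these times, restore the unit $2/(N\Gamma)$, and let $\kappa'\to\kappa$. This proves Eq. (9) with $C_0=24576$. ∎

## S4. COUPLING PROFILES

We repeatedly use the following stability property. Suppose profiles with uniformly bounded support and $L^1$ norm converge weakly to a measure. Then their functions $\hat K$ converge uniformly on compact sets and are uniformly bounded in each right half-plane. If the limiting function $s+\hat K(s)$ has no zero in $\operatorname{Re}s\ge-\kappa_0$, the same is therefore eventually true along the sequence.

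### A. Two legs

For $g=[\delta(x)+\delta(x-\tau)]/2$, put $z=(s+1/2)\tau$. The equation $s+\hat K(s)=0$ becomes $ze^z=-(\tau/2)e^{\tau/2}$.

At $\tau=2W(1/e)\simeq0.5569$, the right side equals $-1/e$. The only real solution is $z=-1$. A nonreal solution $z=x+iy$ has $x=-y\cot y$, so $|z|=|y/\sin y|>1$. Then $e^x=1/(e|z|)$ forces $x<-1$. Hence

$$
\kappa=\frac12+\frac1\tau\simeq2.2956,\qquad\lambda=\frac12+\frac1\tau W\!\left(\frac\tau2e^{-\tau/2}\right)\simeq0.8172 .
$$

Here $\nu=0$, $D=\tau/2<1/2$, and $1/\lambda+1/\kappa\simeq1.6593$. The strict inequality $1/\lambda+1/\kappa<1.66$ persists for narrow legs, by the stability property and the continuity of $\lambda$. Theorem 2 then gives Eq. (10).

### B. Proof of Lemma 1

Fix $\kappa_0>0$ and a small $r>0$. We first remove the Dicke zero of $s+1$ by truncating the exponent in an integral representation. The same device produces the Laplace transform of the Dickman distribution (see, e.g., Ref. [21]). We then realize the resulting kernel with legs.

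*Step 1: a zero-free characteristic function.* Let $\chi(t)$ vanish for $t\le t_*$, rise linearly to $1$ at $t_*+1$, and equal $1$ afterwards. Put

$$
\eta(t)=\chi(t)\frac{e^{-t}}t,\qquad F(s)=(s+1)e^{\hat\eta(s)}\quad(\operatorname{Re}s>-1).
$$

Expanding the exponential gives $F=s+1+\hat k$, where

$$
k=(\dot\eta+\eta)*\left(\delta+\frac\eta{2!}+\frac{\eta*\eta}{3!}+\cdots\right).
$$

The norm $\|k\|_w=\int(1+t)|k|\,dt$ is submultiplicative under convolution. Both $\|\eta\|_w$ and $\|\dot\eta\|_w$ vanish as $t_*\to\infty$. We fix $t_*$ so that $\|k\|_w\le r$.

Now choose $\Lambda>\kappa_0$. Frullani's integral gives a second representation,

$$
F(s)=(s+\Lambda)e^{\hat q(s)},\qquad q(t)=\frac{e^{-\Lambda t}-[1-\chi(t)]e^{-t}}t .\tag{S15}
$$

Both $q$ and $\dot q$ are integrable with weight $e^{\kappa_0t}$, and $q(0)=1-\Lambda$. The product $(s+\Lambda)\hat q$ equals $q(0)$ plus the transform of $\dot q+\Lambda q$. Expanding Eq. (S15) as before, and using uniqueness of the Laplace transform, shows that $\int e^{\kappa_0t}|k|\,dt<\infty$.

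Equation (S15) also continues $F$ to $\operatorname{Re}s\ge-\kappa_0$, where

$$
|F(s)|\ge(\Lambda-\kappa_0)\exp\left(-\int e^{\kappa_0t}|q|\,dt\right)>0 .
$$

Choose $L$ so that $\int_L^\infty e^{\kappa_0t}|k|\,dt$ is smaller than this constant. Let $k_L$ be the restriction of $k$ to $[0,L]$. Then $s+1+\hat k_L(s)$ has no zero in $\operatorname{Re}s\ge-\kappa_0$.

*Step 2: a profile with this kernel.* We seek $g_0=\delta+\beta$, with $\beta$ real and supported in $[0,L]$. By Eq. (7), its kernel is $\hat K=1+\hat k_L$ provided that

$$
\beta(\tau)=\frac12k_L(\tau)-\int_0^\infty\beta(x)\beta(x+\tau)\,dx,\qquad\tau>0 .
$$

The integral is bilinear in $\beta$, has $\|\cdot\|_w$ norm at most $\|\beta\|_w^2$, and preserves the support. For $r<1/2$, the right side is thus a contraction of the ball $\|\beta\|_w\le r$. A solution exists in that ball.

*Step 3: finitely many legs.* Divide $[0,L]$ into short cells. In each cell, replace $g_0$ by one narrow leg with the same integral, and call the result $g_1$. For a fine enough division, the stability property preserves the zero-free half-plane. In addition,

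$$
\rho=\|g_1\|_1\in[1-r,1+r],\qquad\int g_1\ge1-r,\qquad\int x|g_1|\le2r .
$$

*Step 4: normalization.* Put $g(x)=\rho^{-3}g_1(x/\rho^2)$. Then $\|g\|_1=1$, and

$$
s+\hat K_g(s)=\rho^{-2}\left[\rho^2s+\hat K_{g_1}(\rho^2s)\right].
$$

It follows that $\kappa\ge\kappa_0/(1+r)^2$, $\nu\le2r$ and $D\le3r$. Taking $r$ small and $\kappa_0$ large proves Lemma 1. ∎
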